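\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\iso}{\buildrel{\sim}\over{\longrightarrow}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Nm}{Nm}
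\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Brauer class of a Frobenius-constant quantization]
{On the Brauer class of a Frobenius-constant quantization:
characteristic $2$ and the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogdanova and Vologodsky compared a Frobenius-constant quantization of a
symplectic variety $X$ in odd characteristic $p$ with a central reduction of
differential operators on $X$. We extend their theorem to $p=2$, where an Arf
invariant enters, and show that the Brauer class measuring the difference
between the two algebras is killed by $p^n$, where $2n=\dim X$. This bound is
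attained for all $p$ and $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantizations with a large center.}
We work over an algebraically closed field $k$ of characteristic $p>0$; the case
$p=2$ is allowed. Let $(X,\omega)$ be a smooth connected symplectic variety of
dimension $2n>0$, and let $F\colon X\to X'$ be its relative Frobenius. We regard
$\cO_{X'}$ as the subring $\cO_X^p\subset\cO_X$ and use $F$ to identify the
\'etale sites of $X$ and $X'$. All cohomology is \'etale. Put
$$\cZ=\cO_{X'}[[h]],\qquad \cK=\cO_{X'}((h)),\qquad
\cU_m=1+h^m\cZ,\qquad \cU=\cU_1 .$$
Our sign conventions are $H_f=\{f,\cdot\}$ and $\omega(H_f,H_g)=\{f,g\}$.

A \emph{Frobenius-constant quantization} of $X$, in the sense of Bezrukavnikov
and Kaledin \cite{bk}, is a sheaf $\cO_h$ of flat $h$-adically complete
$k[[h]]$-algebras together with an isomorphism $\cO_h/h\iso\cO_X$, written
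$a\mapsto\bar a$, and a $k[[h]]$-algebra isomorphism $s$ of $\cZ$ onto the
center of $\cO_h$. One requires that $\{a,b\}:=[a,b]/h$ lifts the Poisson
bracket and that
\begin{equation}\label{ppower}
a^p=s(\bar a^p)+h^{p-1}a^{[p]}
\end{equation}
for some $a^{[p]}\in\cO_h$. We shall omit $s$ from the notation and say simply
``quantization''. The $\cZ$-module $\cO_h$ is locally free of rank $p^{2n}$.

\subsection{The class $[\eta]$ and the algebra $\cD$.}\label{intro.eta}
By Jacobson's formula the reduction of $a^{[p]}$ modulo $h$ depends only on
$f=\bar a$; call it $f^{[p]}$. Applying $\ad$ to (\ref{ppower}) gives
$H_{f^{[p]}}=H_f^{[p]}$. There is a unique class
$[\eta]\in H^0(X,\Omega^1_X/d\cO_X)$ whose local representatives satisfy
\begin{equation}\label{eta}
d\eta=\omega,\qquad f^{[p]}=\eta(H_f^{[p]})-H_f^{p-1}(\eta(H_f)).
\end{equation}
For $p>2$ this is \cite[Theorem 1.12]{bk}; see also \cite[\S 1.3]{bv}. For
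$p=2$ we prove it in Lemma \ref{etatwo}.

Given a local representative $\eta$, consider the $h$-completed Rees algebra of
crystalline differential operators on $X$. It is generated by functions and by
the elements $hv$, for $v\in T_X$. Impose the relations
\begin{equation}\label{pcurv}
(hv)^p-h^{p-1}(hv^{[p]})=\eta(v)^p .
\end{equation}
The quotients attached to $\eta+d\varphi$ and to $\eta$ are identified by
$hv\mapsto hv+v(\varphi)$. They glue to a $\cZ$-algebra $\cD=\cD_{X,[\eta],h}$,
locally free of rank $p^{4n}$, which was introduced in \cite[\S 1.5]{bv}. Set
$$\cB=(\cO_h\otimes_{\cZ}\cD^{op})(h^{-1}).$$

\subsection{The theorem of Bogdanova and Vologodsky.}\label{intro.bv}
We write the class of an Azumaya $\cZ$-algebra as $\beta_0+\beta_+$ according to
the decomposition
$$H^2(X',\cZ^*)=H^2(X',\cO_{X'}^*)\oplus H^2(X',\cU).$$
Thus $\beta_0$ is the class of the reduction modulo $h$.

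Suppose that $p>2$. Then $\cO_h$ has a Bezrukavnikov-Kaledin invariant
$\gamma\in H^1(X',\cO_{X'}^*/\cO_{X'}^{*p})$, with Kummer boundary
$\delta(\gamma)\in H^2(X',\cO_{X'}^*)$. By \cite[Theorem 1]{bv} there is an
Azumaya $\cZ$-algebra $\cO_h^\sharp$ with $\cO_h^\sharp(h^{-1})\cong\cB$ and
$\beta_0=\delta(\gamma)$; moreover $\beta_+=0$ if $H^2(X,\cO_X)=0$. Without the
last hypothesis, it is remarked in \cite[\S 3.3]{bv} that $p^{3n}\beta_+=0$.

The class $[\cO_h^\sharp]$ plays the role of a noncommutative period. Mundinger
\cite{mu} identified its restriction to a restricted Lagrangian subvariety with
the obstruction to quantizing a line bundle there. Bogdanova, Kubrak, Travkin
and Vologodsky \cite{bktv} constructed a canonical quantization of the category
of quasi-coherent sheaves, classified Frobenius-constant categorical
quantizations, and showed that their period map need not be surjective. These
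papers all assume $p>2$. To our knowledge, neither the case $p=2$ nor the
largest possible order of $[\cO_h^\sharp]$ has been settled before.

\subsection{The Arf invariant.}\label{intro.arf}
Let $p=2$. The formula
\begin{equation}\label{Phi}
\Phi(v)=\eta(v^{[2]})+v(\eta(v))
\end{equation}
defines a quadratic form on $T_X$ with polar form $\omega$ (see
\S\ref{sec.two}). Let $\Cl(\Phi)$ be its Clifford algebra. The spectrum of the
center of the even part of $\Cl(\Phi)$ is an \'etale double cover $\Delta$, and
we denote its class by $\Arf[\eta]\in H^1(X,\bZ/2)$. In a symplectic frame
$(v_i,w_i)$ this center is generated by $\tau=\sum v_iw_i$, and
\begin{equation}\label{arf}
\tau^2+\tau=\sum\Phi(v_i)\Phi(w_i).
\end{equation}
Viewing $\Delta$ as a cover of $X'$, form the quaternion $\cK$-algebra
$$\cQ=\cO_\Delta((h))\oplus\cO_\Delta((h))\,j,\qquad j^2=h,$$
where conjugation by $j$ acts on $\cO_\Delta$ as the deck transformation. For odd
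$p$ we put $\cQ=\cK$.

The Arf invariant can be nonzero even on $\bA^2$. Indeed, the relations
$[\hat y,\hat x]=h$, $\hat x^2=x^2+h$, $\hat y^2=y^2+hx^2$ over $\cZ$ define a
quantization with $x^{[2]}=1$ and $y^{[2]}=x^2$. Its cover $\Delta$ is
$\tau^2+\tau=x^2$.

\subsection{Main results.}
\begin{Th}\label{main}
Let $\cO_h$ be a Frobenius-constant quantization of a symplectic variety $X$ of
dimension $2n$ in any characteristic $p>0$. There is a canonical Azumaya
$\cZ$-algebra $\cO_h^\sharp$, of class $\beta_0+\beta_+$, with the following
properties.
\begin{itemize}
\item[(i)] We have $\cO_h^\sharp(h^{-1})\cong\cB\otimes_\cK\cQ$. For $p=2$, the
algebra $\cB$ itself extends to an Azumaya $\cZ$-algebra if $\Arf[\eta]=0$;
otherwise not even its Brauer class extends.
\item[(ii)] If $p>2$ then $\beta_0=\delta(\gamma)$. If $p=2$ then
$F^*\beta_0=[\Cl(\Phi)]$ in $\Br(X)$.
\item[(iii)] We have $p^n[\cO_h^\sharp]=0$. In particular, $\beta_+=0$ whenever
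the Witt vector cohomology $H^2(X,W\cO_X)$ has no $p$-torsion.
\end{itemize}
\end{Th}

For odd $p$, parts (i) and (ii) are due to \cite{bv}. In that case we give a new
and explicit proof of (i), and we quote (ii). The torsion criterion in (iii)
could, for odd $p$, also be deduced from the bound $p^{3n}$. Our second theorem
says that the bound $p^n$ is optimal.

\begin{Th}\label{sharp}
For every prime $p$ and every $n\geq1$ there is a quasi-projective symplectic
variety of dimension $2n$ with a Frobenius-constant quantization for which
$\beta_+$ has order exactly $p^n$.
\end{Th}

So the hypothesis $H^2(X,\cO_X)=0$ of \cite{bv} can be weakened but not removed.
For $n\geq 2$ the formula cannot be repaired by choosing another central
reduction, nor by twisting the differential operators.

\begin{cor}\label{nomorita}
Let $n\geq2$ and let $\cO_h$ be as in Theorem \ref{sharp}. Then the Brauer class
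of $\cO_h(h^{-1})$ has order exactly $p^n$. It is not the sum of a class pulled
back from $X'$ and the class of a central reduction over $\cK$ of an algebra of
twisted differential operators on $X$.
\end{cor}

\subsection{Plan of the proof.}
In \cite{bv} the algebra $\cO_h^\sharp$ comes from a study of central extensions
of the automorphism group of the restricted Weyl algebra. We write down
generators instead. Adjoin $t=h^{1/2}$ and consider, for $a\in\cO_h$, the
elements
$$e_a=\frac{a\otimes1-1\otimes\bar a}{t},\qquad
D_a=\frac{a\otimes1-1\otimes P(\bar a)}{h},$$
where $P$ is the Kostant-Souriau prequantization map \cite{ko}. The key point is
that $a\mapsto D_a$ respects both brackets and $p$-th powers. This implies that
the $e_a$, the $D_a$ and $\cO_X$ generate an Azumaya algebra over
$\cO_{X'}[[t]]$. The construction is a finite analogue of Fedosov's connection
\cite{fe}. An Azumaya algebra obtained in a similar way from the ideal of a
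Lagrangian appears in \cite[\S 3]{mu}. To pass from $t$ back to $h$ we need an
idempotent inducing the parity grading. It exists canonically for odd $p$, and
for $p=2$ it is obstructed by $\Arf[\eta]$.

For Theorem \ref{sharp} we twist a quantization by inner automorphisms. This can
change $\beta_+$ by any class that dies on a commutative subalgebra. For $n\geq 2$
we take $X=T^*E\times S\times\bA^{2n-4}$, where $E$ is an ordinary elliptic curve
and $S$ is a punctured surface singularity. The class is the cup product of a
$\bZ/p^n$-torsor on $E$ with a line bundle of order $p^n$ on $S'[[h]]$. Each of
the $n$ two-dimensional factors of $X$ kills one power of $p$. The extraction of
$p$-th roots used here is modeled on Albert's theorem that a tensor product of
cyclic $p$-algebras is cyclic \cite[Chapter VII]{al}.

\subsection{Plan of the paper.}
Section \ref{sec.review} collects facts on Brauer groups. In
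\S\ref{sec.reduction} we derive Theorem \ref{main} from a statement about graded
models, which is proved in \S\ref{sec.model}. Section \ref{sec.sharp} contains
the proofs of Theorem \ref{sharp} and Corollary \ref{nomorita}. Two elementary
lemmas, independent of the rest of the paper, are placed in the Appendix.

\section{Review of Brauer groups over Laurent series}\label{sec.review}
The arguments of this section are standard. We recall them in order to check
that they apply to sheaves of $\cK$-algebras.

\subsection{Cohomology classes.}\label{sec.classes}
By an Azumaya $\cK$-algebra we mean a sheaf induced, on each sufficiently small
affine open $U$, from an Azumaya algebra over $\cK(U)$. Locally projective
$\cK$-modules of finite rank are defined in the same way. The group $\Br(\cK)$
consists of Azumaya algebras modulo those of the form $\End(M)$, with $M$ locally
projective of positive rank. We define $\Br(\cZ)$ similarly. By Hensel's lemma an
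Azumaya $\cZ$-algebra is \'etale locally a matrix algebra, so $\Br(\cZ)$ embeds
in $H^2(X',\cZ^*)$.

An Azumaya $\cK$-algebra need not be \'etale locally a matrix algebra. Suppose
that $\cA$ is. For a smooth $k$-algebra $R$ the ring $R[[h]]$ is regular, and
hence $\Pic R=\Pic R[[h]]\to\Pic R((h))$ is surjective. Therefore automorphisms
of $\cA$ are locally inner, and $\cA$ has a class in $H^2(X',\cK^*)$, additive
under tensor products. For the same reason, if $\cA=\End(M)$ then $M$ is \'etale
locally free and this class is zero. So the class depends only on
$[\cA]\in\Br(\cK)$. As $X'$ is reduced, $\cK^*=h^{\bZ}\times\cZ^*$, and
\begin{equation}\label{split}
H^2(X',\cK^*)=H^2(X',\bZ)\oplus H^2(X',\cZ^*).
\end{equation}
In particular, the map $\Br(\cZ)\to\Br(\cK)$ is injective.

\subsection{Two bounds on the order.}
Over a ring the following is classical; see \cite{sa} and \cite{kos}.
\begin{lm}\label{order}
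Let $\cA$ be an Azumaya $\cK$-algebra of degree $d$, that is, of rank $d^2$.
\begin{itemize}
\item[(i)] We have $d[\cA]=0$.
\item[(ii)] Suppose that $d=p^{2n}$, that $\cA$ contains $\cK_1=\cO_X((h))$ as a
$\cK$-subalgebra, and that $\cA$ is locally free as a right $\cK_1$-module. Then
$p[\cA]=0$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Let $A$ be an Azumaya algebra of degree $d$ over a ring, and write
$A=\End(V)$ after a faithfully flat extension. Scalars act trivially on
$V^{\otimes d}\otimes(\wedge^dV)^{-1}$. So this module descends to a projective
module $M$ with $A^{\otimes d}=\End(M)$. The construction is functorial and
commutes with base change, and therefore it glues over $X'$.

(ii) Let $M$ be $\cA$ regarded as a right $\cK_1$-module. The map
$\cA\otimes_\cK\cK_1\to\End_{\cK_1}(M)$ is a homomorphism of Azumaya algebras of
the same degree, hence an isomorphism. The kernel $I$ of
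$\cK_1\otimes_\cK\cK_1\to\cK_1$ is nilpotent, and $c^p=0$ for all $c\in I$. The
two pullbacks of $M$ to $\cK_1\otimes_\cK\cK_1$ differ, as $\cA$-modules, by an
invertible module trivialized modulo $I$. So locally there is an $\cA$-linear
isomorphism $\phi$ between them which is the identity modulo $I$. It is unique up
to $1+I$, so $\phi^{\otimes p}$ is independent of choices. By the same argument
on the triple tensor product, $\phi^{\otimes p}$ satisfies the cocycle condition.
Thus $M^{\otimes p}$ descends to a $\cK$-module splitting $\cA^{\otimes p}$.
\end{proof}

\section{Reduction of Theorem \ref{main} to a statement on graded models}
\label{sec.reduction}

\subsection{Graded models.}
Let $\cA$ be a $\cK$-algebra. Put $\cA[t]=\cA\oplus t\cA$, where $t$ is central
and $t^2=h$. This is a $\bZ/2$-graded algebra. A \emph{graded model} of $\cA$ is a
graded $\cO_{X'}[[t]]$-subalgebra $\cE=\cE_0\oplus\cE_1\subset\cA[t]$ which is
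Azumaya over $\cO_{X'}[[t]]$ and satisfies $\cE(t^{-1})=\cA[t]$. We write
$\bar\cE=\cE/t\cE$.

A \emph{parity idempotent} in a $\bZ/2$-graded algebra is an even idempotent
$\epsilon$ such that $\epsilon b=b\epsilon$ for even $b$ and
$\epsilon b=b(1-\epsilon)$ for odd $b$. In characteristic $2$ these two
conditions say that $\ad\epsilon$ is $0$ on the even part and $1$ on the odd part.

\begin{lm}\label{descent}
A graded model $\cE$ of $\cA$ and a global parity idempotent $\epsilon$ of
$\bar\cE$ determine an Azumaya $\cZ$-subalgebra $\cA^\sharp\subset\cA$ with
$\cA^\sharp(h^{-1})=\cA$ and $[\cA^\sharp/h]=[\bar\cE]$.
\end{lm}
\begin{proof}
Let $\cJ\subset\cE$ be the preimage of the right ideal $\epsilon\bar\cE$, and let
$\cE'=\{b\in\cA[t]: b\cJ\subset\cJ\}$. Locally we may lift $\epsilon$ to an
idempotent $e\in\cE_0$. Put $e'=1-e$ and $g=e+te'$. Then $\cJ=g\cE$, so
$$\cE'=g\cE g^{-1}=e\cE e\oplus t^{-1}e\cE e'\oplus te'\cE e\oplus e'\cE e'.$$
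Thus $\cE'$ is a graded model, and $\cJ$ is a Morita equivalence between $\cE'$
and $\cE$. The odd part of $\cE'$ is
$$\cE'_1=e\cE_1e\oplus t^{-1}e\cE_0e'\oplus te'\cE_0e\oplus e'\cE_1e'.$$
Since $\epsilon$ is a parity idempotent, each of $e\cE_1e$, $e\cE_0e'$,
$e'\cE_0e$, $e'\cE_1e'$ lies in $t\cE$. Hence $\cE'_1=t\cE'_0$, that is,
$\cE'=\cE'_0\otimes_{k[[h]]}k[[t]]$. By faithfully flat descent
$\cA^\sharp:=\cE'_0$ is Azumaya. Finally $\cA^\sharp/h=\cE'/t$.
\end{proof}

\begin{lm}\label{odd}
If $p$ is odd and $\cE$ is a graded model of odd degree, then $\bar\cE$ has a
canonical parity idempotent.
\end{lm}
\begin{proof}
The automorphism $b\mapsto(-1)^{\deg b}b$ of $\bar\cE$ is locally of the form
$\Ad(g)$. The element $g^2$ is central, so \'etale locally we can arrange that
$g^2=1$. This determines $g$ up to sign. Because the degree is odd, exactly one
of $\pm g$ has reduced norm $1$. With this normalization $g$ is globally defined,
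and we take $\epsilon=(1+g)/2$.
\end{proof}

The following statement will be proved in \S\ref{sec.model}.

\begin{pr}\label{key}
The algebra $\cB$ has a canonical graded model $\cE$, of degree $p^{3n}$. If
$p=2$ then $\Cl(\Phi)$ is a graded subalgebra of $\bar\cE$, every \'etale local
parity idempotent of $\Cl(\Phi)$ is one of $\bar\cE$, and
$F^*[\bar\cE]=[\Cl(\Phi)]$.
\end{pr}

\subsection{Proposition \ref{key} implies Theorem \ref{main}.}
By the Proposition $\cB$ is Azumaya. Tensor factors of a central simple algebra
are central simple, so $\cO_h(h^{-1})$ and $\cD(h^{-1})$ are Azumaya as well, of
degrees $p^n$ and $p^{2n}$.

Let $p$ be odd. Lemmas \ref{descent} and \ref{odd} give an algebra
$\cO_h^\sharp=\cB^\sharp$ satisfying (i). Since $\Br(\cZ)\to\Br(\cK)$ is
injective, it has the same class as the algebra of \cite[Theorem 1]{bv}. This
gives (ii).

Let $p=2$. The algebra $\cQ$ has the graded model
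$$\cE_\cQ=\cO_\Delta[[t]]\oplus\cO_\Delta[[t]]\,(j/t)
\cong\End_{\cO_{X'}[[t]]}(\cO_\Delta[[t]]).$$
The characteristic function of a local section of $\Delta$ is a parity idempotent
$\epsilon_2$ of $\bar\cE_\cQ$. By the definition of $\Delta$, the section also
gives an idempotent $\epsilon_1=\tau+c$ of $\Cl(\Phi)$, with $c\in\cO_X$. We have
$[\tau,v]=v$ for $v\in T_X$, so $\epsilon_1$ is a parity idempotent of
$\Cl(\Phi)$ and hence of $\bar\cE$. Passing to the other section adds $1$ to both
$\epsilon_1$ and $\epsilon_2$. Therefore
$\epsilon_1\otimes1+1\otimes\epsilon_2$ is a global parity idempotent of
$\bar\cE\otimes\bar\cE_\cQ$. Lemma \ref{descent} now yields
$\cO_h^\sharp=(\cB\otimes\cQ)^\sharp$. As $\cE_\cQ$ is split, we get
$\beta_0=[\bar\cE]$, and (ii) follows.

If $\Arf[\eta]=0$ then $\epsilon_1$ exists globally and Lemma \ref{descent}
applies to $\cB$ itself. Conversely, suppose that $[\cB]$ comes from $\Br(\cZ)$.
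Then so does $[\cQ]$. The class of the cyclic algebra $\cQ$ in (\ref{split}) is
the Bockstein of $\Arf[\eta]$ in $H^2(X',\bZ)$, so this Bockstein vanishes. Since
$X'$ is normal, $H^1(X',\bZ)=0$, and we conclude that $\Arf[\eta]=0$. This
completes the proof of (i).

For (iii), Lemma \ref{order} shows that $[\cO_h(h^{-1})]$ is killed by $p^n$ and
that $[\cD(h^{-1})]$ and $[\cQ]$ are killed by $p$. Thus
\begin{equation}\label{ptimes}
p[\cO_h^\sharp]=p[\cO_h(h^{-1})]\quad\text{in }\Br(\cK),
\end{equation}
and $p^n[\cO_h^\sharp]=0$ in $\Br(\cK)$, hence in $\Br(\cZ)$. The Artin-Hasse
exponential identifies $\cU$ with a product of copies of $W\cO_{X'}$. Both
sheaves are acyclic on affines, so their cohomology is computed by the \v Cech
complex of a finite affine cover. Hence $H^2(X',\cU)$ is a product of copies of
$H^2(X,W\cO_X)$, and the last assertion follows. \qed

\begin{rem}
The condition in (iii) holds if $H^2(X,\cO_X)=0$, since then $H^2(X,W\cO_X)=0$
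(see \cite[\S 3.3]{bv}). It also holds if $H^1(X,W\cO_X)\to H^1(X,\cO_X)$ is onto
and Frobenius is injective on $H^2(X,\cO_X)$. Indeed, the first assumption makes
$V$ injective on $M=H^2(X,W\cO_X)$ and makes $M$ $V$-adically separated. The
second makes $F$ injective on $M/VM\subset H^2(X,\cO_X)$, hence on $M$. So $p=VF$
is injective. This applies to the cotangent bundle of any ordinary abelian
variety.
\end{rem}

\section{Construction of the graded model}\label{sec.model}
In $\cB[t]$ we abbreviate $a\otimes1$ to $a$, for $a\in\cO_h$, and $1\otimes f$
to $f$, for $f\in\cO_X$. In local arguments we work on an affine open with \'etale
coordinates $x_1,\dots,x_{2n}$ and fix lifts $a_i\in\cO_h$ of the $x_i$. A
\emph{reduced monomial} in $2n$ elements is an ordered monomial with all
exponents less than $p$.

\subsection{The Weyl bundle.}
The subalgebra $\cR=\cO_h\otimes_\cZ\cO_X[[h]]$ of $\cB$ contains $\cO_X[[h]]$ in
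its center. It does not depend on $[\eta]$, and neither does anything else in this
subsection. For $a\in\cO_h$ put
$$e_a=(a-\bar a)/t\in\cR[t](t^{-1}),$$
and let $\cW$ be the $\cO_X[[t]]$-subalgebra generated by these odd elements.
Since $a=\bar a+te_a$, we have
\begin{equation}\label{RinW}
\cR[t]\subset\cO_X[[t]]+t\cW .
\end{equation}
From the definitions and (\ref{ppower}) we get
\begin{equation}\label{erel}
[e_a,b]=t\{a,b\},\qquad [e_a,e_b]=\{a,b\},\qquad e_a^p=t^{p-2}a^{[p]} .
\end{equation}

\begin{lm}\label{weyl}
The algebra $\cW$ is Azumaya over $\cO_X[[t]]$. The reduced monomials $e^I$ in
the elements $e_i=e_{a_i}$ form a local basis, and
$\cW(t^{-1})=\cR[t](t^{-1})$.
\end{lm}
\begin{proof}
The reduced monomials in the $a_i$ form a basis of $\cO_h$ over $\cZ$, because
this is so modulo $h$. Hence the monomials $t^{|I|}e^I$ form a basis of $\cR$ over
$\cO_X[[h]]$. Write $a=\sum c_It^{|I|}e^I$. Applying the multiplication map
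$\cR/h\to\cO_X$ gives $c_0\equiv\bar a$ modulo $h$. So every $e_a$ lies in
$\sum_I\cR[t]e^I$. Each relation in (\ref{erel}) lowers the number of factors
$e_i$, so by induction on this number $\sum_I\cR[t]e^I$ is closed under
multiplication. It therefore equals $\cW$, and $\cW$ is a finite
$\cO_X[[t]]$-module. By (\ref{RinW}) and Nakayama's lemma the $e^I$ generate
$\cW$. We have already seen that they are independent.

The fiber of $\bar\cW=\cW/t$ at a closed point of $X$ has dimension $p^{2n}$. It
is generated by the $e_i$, whose commutators $\{x_i,x_j\}$ form a nondegenerate
alternating matrix. It is thus a nonzero quotient of the $n$-th Weyl algebra over
$k$. All simple modules of the latter have dimension $p^n$ (see
\cite[\S 2.2]{bmr}), so the fiber is a matrix algebra.
\end{proof}

We have $e_{hb}=tb$ and $e_{ab}=e_ab+\bar ae_b$. So $\bar a\mapsto e_a \bmod t$ is
a derivation $\cO_X\to\bar\cW$. Identifying $df$ with $H_f$, we obtain an
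$\cO_X$-linear map
\begin{equation}\label{linear}
e\colon T_X\to\bar\cW,\qquad e(H_{\bar a})=e_a \bmod t,\qquad
[e(v),e(w)]=\omega(v,w).
\end{equation}

\subsection{Restricted structures in characteristic $2$.}\label{sec.two}
Let $p=2$. By (\ref{erel}) we have $e(H_f)^2=f^{[2]}$. Together with
(\ref{linear}) this shows that $\Phi(v):=e(v)^2$ is an $\cO_X$-valued quadratic
form on $T_X$ with polar form $\omega$. Comparing ranks we get
\begin{equation}\label{cliff}
\Cl(\Phi)\iso\bar\cW .
\end{equation}
For any $1$-form $\eta$ put $\Phi_\eta(v)=\eta(v^{[2]})+v(\eta(v))$. The identities
\begin{equation}\label{square}
(fv)^{[2]}=f^2v^{[2]}+fv(f)v,\qquad (v+w)^{[2]}=v^{[2]}+w^{[2]}+[v,w]
\end{equation}
show that $\Phi_\eta$ is a quadratic form with polar form $d\eta$. Thus
(\ref{eta}) is equivalent to the equality $\Phi=\Phi_\eta$, which is (\ref{Phi}).

\begin{lm}\label{etatwo}
Locally there is a $1$-form $\eta$ with $\Phi=\Phi_\eta$. It is unique up to a
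locally exact form.
\end{lm}
\begin{proof}
Consider the $1$-form
$R(v)=\iota_{v^{[2]}}\omega+L_v\iota_v\omega+d(\Phi(v))$. By (\ref{square}) we
have $R(fv)=f^2R(v)$. The map $R$ is also additive, because
$$L_v\iota_w\omega=\iota_{[v,w]}\omega+\iota_wL_v\omega,\qquad
L_w\iota_v\omega=d(\omega(v,w))+\iota_wL_v\omega .$$
Moreover $R(H_f)=df^{[2]}+0+df^{[2]}=0$. Hence $R=0$. Writing
$\Phi_i=\Phi(\partial_i)$ and $\omega_{ij}=\omega(\partial_i,\partial_j)$, the
equation $R(\partial_i)=0$ reads
\begin{equation}\label{dPhi}
\partial_j\Phi_i=\partial_i\omega_{ij}.
\end{equation}
By the Cartier isomorphism we can write
$\omega=d\eta+\sum_{i<j}c_{ij}x_ix_j\,dx_i\wedge dx_j$ with $c_{ij}\in\cO_{X'}$
and $\eta=\sum\eta_idx_i$. Since $\partial_i^2=0$ for all $i$, we find
$c_{ij}=\partial_j\partial_i\omega_{ij}=\partial_j^2\Phi_i=0$. So $\omega=d\eta$.
Now (\ref{dPhi}) shows that $c_i=\Phi_i+\partial_i\eta_i$ is killed by all
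$\partial_j$, that is, $c_i\in\cO_{X'}$. After adding the closed form
$\sum c_ix_idx_i$ to $\eta$ we have $\Phi_\eta(\partial_i)=\Phi_i$. The two
quadratic forms have the same polar form, so they coincide.

For uniqueness, suppose that $\Phi_\mu=0$. Then $\mu$ is closed, so locally
$\mu=d\varphi+\sum c_ix_idx_i$ with $c_i\in\cO_{X'}$, and
$c_i=\Phi_\mu(\partial_i)=0$.
\end{proof}

\subsection{Prequantization.}
Let $p$ be arbitrary again. For $v\in T_X$ and $f\in\cO_X$ define sections of
$\cD$ by
$$\pi(v)=hv-\eta(v),\qquad P(f)=\pi(H_f)+f .$$
By the gluing rule of \S\ref{intro.eta} they do not depend on the representative
$\eta$.

\begin{lm}\label{preq}
In $\cD$ we have $[P(f),g]=h\{f,g\}$, $[P(f),P(g)]=hP(\{f,g\})$ and
$$P(f)^p=f^p+h^{p-1}P(f^{[p]}).$$
\end{lm}
\begin{proof}
The first formula is clear. Since $d\eta=\omega$, we have
$[\pi(v),\pi(w)]=h\pi([v,w])-h\omega(v,w)$, and the second formula follows. For
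the third, recall Jacobson's formula
$(hv+g)^p=(hv)^p+g^p+h^{p-1}v^{p-1}(g)$. Apply it to $v=H_f$ and $g=f-\eta(v)$.
Using (\ref{pcurv}) and $v(f)=0$, we get
$$P(f)^p=f^p+h^{p-1}\bigl(hv^{[p]}-v^{p-1}(\eta(v))\bigr).$$
By (\ref{eta}) the expression in parentheses is
$\pi(v^{[p]})+f^{[p]}=P(f^{[p]})$.
\end{proof}

For $a\in\cO_h$ put
$$D_a=\frac{a-P(\bar a)}{h}=\frac{e_a}{t}-\frac{\pi(H_{\bar a})}{h}\in\cB .$$
The elements $a$ and $P(\bar a)$ commute, and commutators change sign in
$\cD^{op}$. So Lemma \ref{preq} and (\ref{ppower}) give
\begin{equation}\label{Drel}
[D_a,f]=H_{\bar a}(f),\quad [D_a,e_b]=e_{\{a,b\}},\quad
[D_a,D_b]=D_{\{a,b\}},\quad D_a^p=D_{a^{[p]}} .
\end{equation}

\subsection{Proof of Proposition \ref{key}.}
Let $\cE\subset\cB[t]$ be the subalgebra generated by $\cW$ and the even elements
$D_a$. It is graded. Put $D_i=D_{a_i}$. For $a\in\cO_h$ and
$f_i=\partial\bar a/\partial x_i$, we claim that
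\begin{equation}\label{Dlinear}
D_a-\sum f_iD_i\in\cW .
\end{equation}
Indeed, $e_a-\sum f_ie_i\in t\cW$ by (\ref{linear}). Also
$f\cdot\pi(v)=\pi(fv)+hv(f)$ in $\cD^{op}$, so
$\pi(H_{\bar a})-\sum f_i\cdot\pi(H_{x_i})\in h\cO_X$. This proves the claim.

By (\ref{Drel}) and (\ref{Dlinear}) the operators $\ad D_i$ preserve $\cW$, and
the elements $[D_i,D_j]$ and $D_i^p$ lie in $\cW+\sum_l\cW D_l$. Hence the reduced
monomials $D^J$ span $\cE$ as a left $\cW$-module, and also as a right one. The
reduced monomials in the $P(x_i)$ form a basis of $\cD$ over $\cO_X[[h]]$ on
either side, as one sees modulo $h$. They are therefore a basis of $\cB[t]$ over
$\cW(t^{-1})$. The $D^J$ are obtained from them by an invertible triangular
substitution. It follows that
$$\cE=\bigoplus_J\cW D^J=\bigoplus_JD^J\cW,\qquad \cE(t^{-1})=\cB[t].$$
In particular, $\cE$ is locally free of rank $p^{6n}$ over $\cO_{X'}[[t]]$.

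To prove that $\cE$ is Azumaya it suffices to show that the fiber of $\bar\cE$ at
each closed point of $X'$ is simple. This fiber is $\bigoplus_JWD^J$, where $W$ is
an Azumaya algebra over $A=k[x_1,\dots,x_{2n}]/(x_1^p,\dots,x_{2n}^p)$; we center
the coordinates at the point. Let $I$ be a nonzero two-sided ideal. Choose a
nonzero $b=\sum w_JD^J\in I$ of minimal degree $d$ in the $D_i$, and let $b_d$ be
its part of degree $d$, regarded as a polynomial in commuting variables. The
element $[b,x_j]\in I$ has smaller degree, so it is zero. Its part of degree $d-1$
is $\sum_i\{x_i,x_j\}\,\partial b_d/\partial D_i$. The matrix $(\{x_i,x_j\})$ is
invertible, so all partial derivatives of $b_d$ vanish. As all exponents are less
than $p$, this forces $d=0$. Thus $I\cap W\neq0$. Since $W$ is Azumaya,
$I\cap A\neq0$. By (\ref{Drel}) the ideal $I\cap A$ is stable under all $H_{x_i}$,
hence under all $\partial_i$, so it contains $1$. Therefore $\cE$ is a graded
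model of $\cB$.

Regard $\cE$ as a right $\cO_X[[t]]$-module; it is locally free of rank $p^{4n}$.
Left and right multiplication give a homomorphism
$$F^*\cE\otimes_{\cO_X[[t]]}\cW^{op}\to\End_{\cO_X[[t]]}(\cE)$$
between Azumaya algebras of the same degree, hence an isomorphism. So
$F^*[\bar\cE]=[\bar\cW]$.

Finally let $p=2$, so that $\bar\cW=\Cl(\Phi)$ by (\ref{cliff}). A parity
idempotent $\epsilon$ of $\bar\cW$ is central in the even part of $\bar\cW$, and
$\ad D_a$ is a derivation of this even part. Hence
$[D_a,\epsilon]=[D_a,\epsilon^2]=2\epsilon[D_a,\epsilon]=0$. The derivation
$\ad\epsilon$ thus agrees with the derivation $b\mapsto(\deg b)\,b$ on generators
of $\bar\cE$. So $\epsilon$ is a parity idempotent of $\bar\cE$. \qed

\section{Quantizations whose class has order $p^n$}\label{sec.sharp}
We shall use the following local models. If $(x,y)$ are \'etale coordinates on a
surface, then the $\cZ$-algebra with generators $\hat x,\hat y$ and relations
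\begin{equation}\label{chart}
[\hat y,\hat x]=h,\qquad \hat x^p=x^p,\qquad \hat y^p=y^p
\end{equation}
is a quantization for the form $dy\wedge dx$. It is the pullback of the standard
quantization of $T^*\bA^1$. Completed external tensor products of quantizations
are again quantizations.

\subsection{Twisting by inner automorphisms.}
We extend $\cO_h$ to the \'etale site of $X'$ by base change. Let
$\partial\colon H^1(X',\cO_h^*/\cZ^*)\to H^2(X',\cZ^*)$ be the boundary map.

\begin{lm}\label{twist}
Let $\cO_h^\cT$ be the twist of $\cO_h$ by a torsor $\cT$ under $\cO_h^*/\cZ^*$.
Then $\cO_h^\cT$ is a quantization of $X$ with the same class $[\eta]$, and
$[(\cO_h^\cT)^\sharp]-[\cO_h^\sharp]=\partial\cT$. If $\partial\cT$ lies in
$H^2(X',\cU)$ and $p^{n-1}\partial\cT\neq0$, then $\beta_+$ has order exactly
$p^n$ for at least one of $\cO_h$ and $\cO_h^\cT$.
\end{lm}
\begin{proof}
The twist exists by \'etale descent modulo each power of $h$. Inner automorphisms
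are $\cZ$-linear and trivial modulo $h$. The axioms of a quantization and the
formulas (\ref{eta}) can be checked \'etale locally. This gives the first claim.
In particular, the algebras $\cD$ and $\cQ$ are the same for both quantizations.
So the difference of the two classes is represented in $\Br(\cK)$ by
$(\cO_h^\cT\otimes\cO_h^{op})(h^{-1})$. This is the twist of
$\End_\cK(\cO_h(h^{-1}))$ by $\cT$, where $\cO_h^*$ acts on $\cO_h(h^{-1})$ by left
multiplication. Its class in $H^2(X',\cK^*)$ is $\partial\cT$, and the formula
follows from \S\ref{sec.classes}. The last claim follows from Theorem
\ref{main}(iii).
\end{proof}

\subsection{The case $n=1$.}
Let $E=V_1\cup V_2$ be an affine cover of a supersingular elliptic curve. A
nonzero invariant form on $E$ is killed by the Cartier operator, so it equals
$dx_i$ on $V_i$. The cocycle $g_{ii'}=x_i-x_{i'}$ has nonzero class in
$H^1(E',\cO_{E'})$, because the form is not globally exact. Take $X=E\times E$, and
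write $y_j$ and $g^*_{jj'}$ for the same functions on the second factor.

Let $\lambda\in\{1,\,1+h^{p+1}\}$. On $V_i\times V_j$ consider the algebra with
relations $[\hat y_j,\hat x_i]=h$, $\hat x_i^p=x_i^p$,
$\hat y_j^p=\lambda^py_j^p$. These algebras glue by the formulas
$$\hat x_i=\hat x_{i'}+g_{ii'},\qquad \hat y_j=\hat y_{j'}+\lambda g^*_{jj'}.$$
Denote the result by $\cO_h$ for $\lambda=1$, and by $\cO'_h$ for
$\lambda=1+h^{p+1}$. Lemma \ref{weyllemma}(i) gives isomorphisms
$\psi_{ij}\colon\cO'_h\to\cO_h$ over $V_i\times V_j$ of the form
$$\hat x_i\mapsto\hat x_i,\qquad
\hat y_j\mapsto\hat y_j+\mu_{ij}\hat x_i^{p-1},\qquad
\mu_{ij}\in h^{p^2+1}\cZ\subset h^{p+2}\cZ .$$
On an overlap, $\psi_{ij}(\hat y_j)$ and $\psi_{i'j'}(\hat y_j)$ lie in
$\hat y_j+h^p\cZ[\hat x_i]$ and have the same central $p$-th power. Their
difference is $-h^{p+1}g^*_{jj'}$ modulo $h^{p+2}$. By Lemma \ref{weyllemma}(ii)
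and formula (\ref{cformula}), we have $\psi_{ij}=\Ad(c)\psi_{i'j'}$ for an element
$c\in\cZ[\hat x_i]$ with
$$c\equiv1+h^pg^*_{jj'}\hat x_i \mod h^{p+1}.$$
Thus $\cO'_h=\cO_h^\cT$ for a torsor $\cT$ under $(1+h^p\cO_h)/\cU_p$. The leading
term of $\cT$ in $H^1(X',\cO_X/\cO_{X'})$ is the product of $[g^*]$ with the
section $(x_i)$ of $\cO_X/\cO_{X'}$. So the boundary of $\cT$ in $H^2(X',\cU_p)$
has leading term $\pm[g]\cup[g^*]\in H^2(X',\cO_{X'})$, which is nonzero. By Lemma
\ref{leading}, $\partial\cT\neq0$ in $H^2(X',\cU)$. Lemma \ref{twist} now proves
Theorem \ref{sharp} for $n=1$.

\subsection{A surface with a line bundle of order $p^n$.}
From now on $n\geq2$ and $q=p^n$. Let $S$ be the complement of the origin in the
irreducible surface
$$z^q=y^{2q}z+x^{2q+1}$$
in $\bA^3$. It is covered by the affine opens $U_1=\{y\neq0\}$ and
$U_2=\{x\neq0\}$, with intersection $U_{12}$. Differentiating the equation gives
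$y^{2q}dz+x^{2q}dx=0$. So $S$ is smooth, and the functions
$$\xi_1=x/y^{2q},\qquad \xi_2=-z/x^{2q}$$
give \'etale coordinates $(\xi_i,y)$ on $U_i$. The difference
$\xi_1-\xi_2=z^q/(xy)^{2q}$ lies in $\cO_{S'}$. Hence the forms $dy\wedge d\xi_i$
glue to a symplectic form. The algebras (\ref{chart}) glue to a quantization of
$S$, with $\hat y$ global and $\hat\xi_1-\hat\xi_2=\xi_1-\xi_2$.

The coordinate ring of the affine surface is free over $k[x,y]$ with basis
$1,z,\dots,z^{q-1}$. So the \v Cech cocycles $z^mx^{-i}y^{-j}$ with $0\le m<q$ and
$i,j\geq1$ form a basis of $H^1(S,\cO_S)$. Put
$\alpha=\bigl(z/(xy)\bigr)^p\in\cO_{S'}(U_{12})$. Transporting the basis along the
$p$-th power isomorphism $\cO_S\iso\cO_{S'}$, we see that
\begin{equation}\label{nonzero}
[\alpha^{q/p}]\neq0\quad\text{in }H^1(S',\cO_{S'}).
\end{equation}
On the other hand, $\alpha^q=b_1+b_2$, where $b_1=(x^{q+1}/y^q)^p$ is regular on
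$U_1$, $b_2=(y^qz/x^q)^p$ is regular on $U_2$, and $b_1b_2=(xz)^p$ is regular on
$S$.

Define integers by $r_{n-1}=2p$ and $r_{j-1}=pr_j+2p$. Put $M=r_0$ and
$$l=1+h^M\alpha\in\cU(U_{12}).$$
Let $\nu\in\cU_{2qM}(S)$ be the solution of $\nu^2-\nu+h^{2qM}b_1b_2=0$ given by
Hensel's lemma. Then $(\nu+h^{qM}b_1)(\nu+h^{qM}b_2)=\nu l^q$. Consequently
\begin{equation}\label{zeta}
l^q=\zeta_1/\zeta_2\quad\text{for some }\zeta_i\in\cU_{qM}(U_i).
\end{equation}

\subsection{Extracting roots.}
We keep the notation $U_i$ for the preimage of $U_i$ in a product of $S$ with an
affine space. Put $Y_j=S\times\bA^{2j-2}$.

\begin{lm}\label{roots}
For $1\leq j\leq n-1$ there are a quantization $\cO_h$ of $Y_j$, sections
$u_i\in1+h^{r_j}\cO_h(U_i)$, and $\zeta\in\cU(Y_j)$ such that
$$u_1=l^{q/p^j}u_2\ \text{ on }U_{12},\qquad u_i^{p^j}=\zeta\zeta_i .$$
\end{lm}
\begin{proof}
We use induction on $j$. For $j=1$ we start from the quantization of $S$
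constructed above, the elements $\hat x_i=\hat\xi_i$ and $\hat y$, and the sections
$u_i=\zeta_i$. For $j>1$ we start from the sections $u_i$ found at step $j-1$, and
from the product of the quantization of $Y_{j-1}$ with the standard quantization of
$\bA^2$. We denote the generators of the latter by $\hat x_1=\hat x_2$ and
$\hat y$.

Put $r=r_j$ and $\ell=l^{q/p^j}$. In both cases the $u_i$ commute with $\hat x_i$
and $\hat y$, we have $u_1=\ell^pu_2$, and $u_i\equiv\ell\equiv1$ modulo
$h^{pr+2p}$. The element $\varrho=1+h^{pr}\hat y^p$ is a global section of $\cU$.
By Lemma \ref{weyllemma}(i) there are $y_i\in\hat y+h^p\cO_h(U_i)$ with
$$y_i^p=\hat y^p+h^{-pr}\varrho\,(u_i-1).$$
Then $v_i=1+h^ry_i$ satisfies $v_i^p=\varrho u_i$. On $U_{12}$ write
$\ell v_2=1+h^ry_2'$. We have $y_2'\equiv\hat y$ modulo $h^p$. The equality
$v_1^p=(\ell v_2)^p$ gives $y_1^p=(y_2')^p$, and this element commutes with
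$\hat x_1$. By Lemma \ref{weyllemma}(ii) there is $c\in1+h\cO_h(U_{12})$ with
$v_1=c\,(\ell v_2)\,c^{-1}$.

Now reglue $\cO_h|_{U_1}$ and $\cO_h|_{U_2}$ along $U_{12}$ by $\Ad(c)$. With two
charts there is no cocycle condition. In the new quantization $v_1=\ell v_2$.
Moreover $v_i^{p^j}=\varrho^{p^{j-1}}u_i^{p^{j-1}}$ is $\zeta_i$ times a global
section of $\cU$ independent of $i$. So the $v_i$ are the required sections.
\end{proof}

Let $Y=Y_{n-1}$, with the quantization given by the Lemma. We record that
\begin{equation}\label{u}
u_i\equiv1 \bmod h^{2p},\qquad u_1=l^pu_2,\qquad u_i^{q/p}=\zeta\zeta_i .
\end{equation}

\subsection{The elliptic factor.}
Let $E$ be an ordinary elliptic curve. Choose a generator of
$H^1(E,\bZ_p)\cong\bZ_p$, and let $\chi_d\in H^1(E,\bZ/d)$ be its reduction, for
$d$ a power of $p$. Let $\tilde E\to E$ be the \'etale cover with class $\chi_p$.
Its Galois group is generated by a translation $\sigma$. Since $\tilde E$ is
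ordinary, it has an invariant vector field $v\neq0$ with $v^{[p]}=v$.

The standard quantization of $T^*\tilde E$ by differential operators is generated
by $\cO_{\tilde E}$ and $w=hv$. The central element $w^p-h^{p-1}w$ is the fiber
coordinate on $T^*\tilde E'$. Let $\sigma$ act on this quantization by translation
on functions and by
$$\sigma(w)=w+h .$$
This automorphism has order $p$ and fixes $w^p-h^{p-1}w$. It induces the natural
action of $\sigma$ both on the center and modulo $h$. By descent we get a
quantization of $T^*E$.

Take $X=T^*E\times Y$, which has dimension $2n$, and let $\cO_h$ be the product
quantization. The local sections $w$ and $u_i$ of $\cO_h$ commute. The first is well
defined up to adding central elements, and the second up to central units. So their
joint centralizer is a well-defined sheaf of algebras on the \'etale site of $X'$.
Let $\cC$ be its center. This is a commutative $\cZ$-subalgebra containing $w$ and
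the $u_i$. It is $h$-adically closed, and $\cC\cap h\cO_h=h\cC$. Put
$$\cV=1+h\cC\supset\cU .$$
The abelian sheaves $\cU$ and $\cV$ have no $p$-torsion, because $\cO_h$ has no
nonzero nilpotents. For $d$ a power of $p$, let $\partial_d$ denote the boundary
map of the sequence $1\to\cU\xrightarrow{d}\cU\to\cU/\cU^d\to1$, and of its
analogue for $\cV$.

By (\ref{zeta}) the sections $\zeta\zeta_i$ define
$\mathbf z\in H^0(X',\cU/\cU^q)$. Put
$$\kappa=\partial_q(\chi_q\cup\mathbf z)\in H^2(X',\cU).$$

\begin{lm}\label{dies}
The image of $\kappa$ in $H^2(X',\cV)$ is zero.
\end{lm}
\begin{proof}
By (\ref{u}) the $u_i$ define $\mathbf u\in H^0(X',\cV/\cV^p)$. The $(q/p)$-th
power map $\cV/\cV^p\to\cV/\cV^q$ carries $\mathbf u$ to $\mathbf z$. So the image
of $\kappa$ is $\partial_p(\chi_p\cup\mathbf u)$, and we must lift
$\chi_p\cup\mathbf u$ to $H^1(X',\cV)$.

We work on the cover $T^*\tilde E\times Y$ and write
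$\Nm(b)=\prod_{j=0}^{p-1}\sigma^j(b)$. The element
$\theta=-(w/h)^{p-1}\in h^{1-p}\cC$ satisfies $\sum_j\sigma^j(\theta)=1$. If
$b\in\cC$ is $\sigma$-invariant and $m\geq2p$, then
$$\Nm(1+h^m\theta b)\equiv1+h^mb \mod h^{m+1},$$
since $2(m-p+1)>m$. By successive approximation we find sections $d_i\in1+h^p\cC$
over $T^*\tilde E\times U_i$ with $\Nm(d_i)=u_i$.

Over $T^*\tilde E\times U_{12}$ the element $b=l\,d_2/d_1\in1+h^p\cC$ has norm
$l^pu_2/u_1=1$. As in Hilbert's Theorem 90, put
$$c=\sum_{j=0}^{p-1}b\,\sigma(b)\cdots\sigma^{j-1}(b)\,\sigma^j(\theta).$$
Then $c\in\cV$ and $b\,\sigma(c)=c$.

The elements $n_i=u_i/d_i^p$ have norm $1$. So the cocycles $\sigma\mapsto n_i$
define $\cV$-torsors on $T^*E\times U_i$. Since $n_1/n_2=b^p=c^p/\sigma(c^p)$,
these torsors are glued by means of $c^p$. Modulo $\cV^p$ the gluing is trivial and
the cocycles are $\sigma\mapsto\mathbf u$. Thus the glued torsor lifts
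$\pm\chi_p\cup\mathbf u$.
\end{proof}

\begin{lm}\label{survives}
We have $p^{n-1}\kappa\neq0$.
\end{lm}
\begin{proof}
Let $\mathbf z_0\in H^0(X',\cU/\cU^p)$ be the section defined by the $\zeta_i$.
Comparing the sequences that define $\partial_q$ and $\partial_p$, we get
\begin{equation}\label{twoterms}
p^{n-1}\kappa=\partial_p(\chi_p\cup\zeta)+\partial_p(\chi_p\cup\mathbf z_0).
\end{equation}
Put $m=qM/p$. We compute the image of (\ref{twoterms}) in
$H^2(X',\cU/\cU_{m+1})$.

The first term is the image of the integral Bockstein of $\chi_p$ under the map
$\bZ\to\cU/\cU_{m+1}$, $1\mapsto\zeta$. This map factors through $\bZ/d$ for some
power $d$ of $p$. The image of the Bockstein in $H^2(X',\bZ/d)$ is zero, because
$\chi_p$ lifts to $\chi_{pd}$. So the first term contributes nothing.

The second term is the boundary of $\chi_p$ for the extension of $\bZ/p$ by $\cU$
determined by $\mathbf z_0$. By (\ref{zeta}) this extension is induced from an
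extension of $\bZ/p$ by $\cU_m$, in which the generator has lifts $s_i$ over
$T^*E\times U_i$ satisfying
$$s_i^p=\zeta_i,\qquad s_1/s_2=l^{q/p}=1+h^m\alpha^{q/p}.$$
Now $\zeta_i\in\cU_{m+1}$. So the pushout along $\cU_m\to\cU_m/\cU_{m+1}=\cO_{X'}$
is the extension of sheaves of $\bF_p$-vector spaces with class $[\alpha^{q/p}]$.
Hence the second term maps to the image of
$$\pm\chi_p\cup[\alpha^{q/p}]\in H^2(X',\cU_m/\cU_{m+1})=H^2(X',\cO_{X'}).$$
By Artin-Schreier theory $\chi_p$ has nonzero image in $H^1(E',\cO_{E'})$. By
(\ref{nonzero}) and the K\"unneth formula the cup product is nonzero. Both $T^*E$
and $Y$ are unions of two affine opens. So by Lemma \ref{leading} it remains
nonzero in $H^2(X',\cU/\cU_{m+1})$.
\end{proof}

\subsection{End of the proofs.}
By Lemma \ref{dies} we have $\kappa=\partial\cT$ for a torsor $\cT$ under
$\cV/\cU\subset\cO_h^*/\cZ^*$. Lemmas \ref{twist} and \ref{survives} now prove
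Theorem \ref{sharp} for $n\geq2$. \qed

\begin{proof}[Proof of Corollary \ref{nomorita}]
By Theorem \ref{main}(iii) the class $[\cO_h^\sharp]$ has order exactly $p^n$ in
$\Br(\cZ)$, hence in $\Br(\cK)$. As $n\geq2$, formula (\ref{ptimes}) shows that
$[\cO_h(h^{-1})]$ has the same order. A central reduction of twisted differential
operators satisfies the hypotheses of Lemma \ref{order}(ii), so its class is killed
by $p$. If $[\cO_h(h^{-1})]$ were a sum as in the statement, then by
(\ref{ptimes}) the class $p[\cO_h^\sharp]$ would come from $X'$. This would give
$p\beta_+=0$, a contradiction.
\end{proof}

\section{Appendix}

\subsection{Perturbing a Weyl generator.}
\begin{lm}\label{weyllemma}
Let $A$ be a flat $h$-adically complete $k[[h]]$-algebra. Let $\hat x,\hat y\in A$
satisfy $[\hat y,\hat x]=h$, with $\hat x^p$ central.
\begin{itemize}
\item[(i)] Let $m>p$, and let $b\in A$ commute with $\hat x$ and $\hat y$. Then
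there is $\nu$ in the closure of $k[h,b,\hat x^p]$ such that
$$(\hat y+h^{m-p+1}\nu\,\hat x^{p-1})^p=\hat y^p+h^mb .$$
\item[(ii)] Let $y_1,y_2\in\hat y+h^pA$. Suppose that $y_1^p=y_2^p$ and that this
element commutes with $\hat x$. Then $y_1=cy_2c^{-1}$ for some $c\in1+hA$. If the
$y_i-\hat y$ are polynomials in $\hat x$ with central coefficients, one can take
\begin{equation}\label{cformula}
c=-\Bigl(\frac{\partial}{\partial\hat x}+\frac{y_1-y_2}{h}\Bigr)^{p-1}
(\hat x^{p-1}).
\end{equation}
\end{itemize}
\end{lm}
\begin{proof}
We have $(\ad\hat y)^{p-1}(\hat x^{p-1})=-h^{p-1}$. If $\mu$ commutes with $\hat x$
and $\hat y$, Jacobson's formula therefore gives
$$(\hat y+\mu\hat x^{p-1})^p=\hat y^p+\mu^p\hat x^{p(p-1)}-h^{p-1}\mu .$$
So the equation in (i) reads $\nu=-b+h^{(p-1)(m-p)}\nu^p\hat x^{p(p-1)}$, and it is
solved by iteration.

For (ii) consider the operator $T(a)=y_1a-ay_2$, and put
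$c=-h^{1-p}T^{p-1}(\hat x^{p-1})$. Since $T\equiv\ad\hat y$ modulo $h^p$, we have
$c\in1+hA$. Left and right multiplications commute, so
$T^p(\hat x^{p-1})=y_1^p\hat x^{p-1}-\hat x^{p-1}y_2^p=0$. Thus $T(c)=0$, that is,
$y_1c=cy_2$. Under the last hypothesis, $T$ acts on polynomials in $\hat x$ with
central coefficients as $h\,\partial/\partial\hat x+y_1-y_2$. This gives
(\ref{cformula}).
\end{proof}

\subsection{Leading terms of cohomology classes.}
\begin{lm}\label{leading}
Let $X=X_1\times X_2$, where each $X_i$ is a smooth variety covered by two affine
opens. Then $H^2(X',\cU_m/\cU_{m+1})\to H^2(X',\cU/\cU_{m+1})$ is injective for
every $m\geq1$.
\end{lm}
\begin{proof}
By the K\"unneth formula $H^1(X',\cO_{X'})$ is generated by classes of \v Cech
cocycles $b$ for coverings with two members. For such a covering $1+h^jb$ is a
cocycle with values in $\cU_j$. Hence
$H^1(X',\cU_j)\to H^1(X',\cU_j/\cU_{j+1})$ is surjective for all $j\geq1$. By
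induction on $m$, the map $H^1(X',\cU)\to H^1(X',\cU/\cU_m)$ is surjective. So the
boundary map $H^1(X',\cU/\cU_m)\to H^2(X',\cU_m/\cU_{m+1})$ vanishes.
\end{proof}

\end{document}
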